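\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pE}{\tilde{\mathbb E}}
\newcommand{\cd}{\mathcal D}
\newcommand{\ck}{\mathcal K}
\newcommand{\cp}{\mathcal P}
\newcommand{\opt}{\mathrm{opt}}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Approximation Schemes for Agnostically Learning Halfspaces\\ under Log-Concave Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a PTAS for agnostically learning halfspaces, with arbitrary thresholds, under every log-concave distribution on $\R^d$. For each fixed $\mu>0$ it reaches error $(1+\mu)\opt+\epsilon$ in time polynomial in $d$ and $1/\epsilon$. The best earlier bound was quasi-polynomial in $1/\epsilon$. Under the Gaussian distribution we give a proper scheme with runtime $d^{O(1/\mu^2)}\poly(1/\epsilon)$, whose exponent is optimal for statistical query algorithms. For homogeneous halfspaces under isotropic log-concave distributions, we lose only a factor $\log(1/\mu)$ in the exponent of $d$. The last algorithm also reaches error $\opt+\epsilon$ under every log-concave distribution in time $2^{\poly(1/\epsilon)}d^{\tilde O(1/\epsilon^2)}$, where the previous exponent of $d$ was exponential in $1/\epsilon$.
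\end{abstract}

\section{Introduction}

An agnostic learner sees independent examples from a distribution $\cd$ on $\R^d\times\{\pm1\}$, with no promise about the labels. It looks for a classifier $h$ with small error $\Err_\cd(h)=\Pr(h(x)\ne y)$. A \emph{halfspace} is a classifier $\sign(w\cdot x-t)$. The two constants count as halfspaces, and a halfspace with $t=0$ is \emph{homogeneous}. Let $\opt$ be the least error of a halfspace, and $\opt_0$ the least error of a homogeneous one. We call a learner \emph{proper} if it returns a halfspace, possibly with a nonzero threshold.

For $x$ uniform on the sphere, Daniely \cite{Dan} obtained error $(1+\mu)\opt_0+\epsilon$ in time $\poly(d^{\log^3(1/\mu)/\mu^2},1/\epsilon)$. He asked for a proper scheme, and for an extension to log-concave distributions. Diakonikolas et al.\ \cite{DKKTZ} gave a proper scheme for the Gaussian distribution with exponent $\poly(1/\mu)$. Their scheme also competes only with $\opt_0$, and they left a PTAS for all halfspaces open, even for improper learners. Recently, Diakonikolas, Kane and Ma \cite{DKM} reached $(1+\mu)\opt+\epsilon$ under every log-concave distribution, in time $d^{O_\mu(1)}2^{\mathrm{polylog}_\mu(1/\epsilon)}$. We make the runtime polynomial.

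\begin{theorem}[main]\label{thm:main}
For every $\mu>0$ there is an algorithm with runtime $d^{O_\mu(1)}\poly(1/\epsilon)$ that returns a classifier with error at most $(1+\mu)\opt+\epsilon$ whenever the marginal of $\cd$ is log-concave. The degree of the polynomial in $1/\epsilon$ does not depend on $\mu$.
\end{theorem}

{\bf The optimal exponent:} In the setting of \cite{Dan,DKKTZ} we determine the dependence on $\mu$.

\begin{theorem}[Gaussian and spherical marginals]\label{thm:gauss}
There is a proper algorithm with runtime $d^{O(1/\mu^2)}\poly(1/\epsilon)$ whose error is at most $(1+\mu)\opt+\epsilon$ if the marginal is $N(0,I)$, and at most $(1+\mu)\opt_0+\epsilon$ if it is uniform on the sphere.
\end{theorem}

For log-concave distributions we come within a logarithm of this exponent.

\begin{theorem}[log-concave marginals]\label{thm:lc}
There is a proper algorithm with runtime
\[
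2^{\poly(1/\mu)}\,d^{O(\log(2/\mu)/\mu^2)}\poly(1/\epsilon)
\]
whose error is at most $\opt+\mu$ for every log-concave marginal. If the marginal is isotropic, the error is also at most $(1+\mu)\opt_0+\epsilon$.
\end{theorem}

{\bf Consequences for exact learning:} With $\mu=\epsilon$, theorem \ref{thm:gauss} gives a proper learner with error $\opt+\epsilon$ and runtime $d^{O(1/\epsilon^2)}$. The previous bound was $d^{O(1/\epsilon^2)}+(1/\epsilon)^{O(1/\epsilon^{2.5})}$ \cite{TV}. The same substitution and the lower bound of \cite{DKPZ} show that no statistical query algorithm has an exponent $o(1/\mu^2)$. Under log-concave marginals, the best known runtime for error $\opt+\epsilon$ was $d^{2^{\poly(1/\epsilon)}}$ \cite{KKMS} (see \cite{DKM}). Theorem \ref{thm:lc} reduces the exponent of $d$ to $O(\log(1/\epsilon)/\epsilon^2)$.

{\bf Open questions:} One would like a single proper scheme with runtime $d^{O(1/\mu^2)}\poly(1/\epsilon)$ for all halfspaces and all log-concave marginals. We do not prove this. The algorithm of theorem \ref{thm:main} is improper, and its exponent comes from a compactness argument, so we give no bound on it. Theorem \ref{thm:lc} has an extra logarithm and an extra factor $2^{\poly(1/\mu)}$. Unlike \cite{Dan}, we make no attempt to save labels.

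\subsection{Algorithmic Components, the PTAS, and Proof Outline}

\subsubsection{Some preliminaries}

{\bf Conventions.} We assume $d\ge2$ and $0<\mu,\epsilon\le1/2$. We count arithmetic operations on reals, and ask for success with probability $2/3$. Error bounds with $O(\epsilon)$ in place of $\epsilon$ suffice. The letters $c,C$ denote positive universal constants, and $\lesssim,\gtrsim,\asymp$ hide such constants. We write $\varphi,\Phi$ for the standard normal density and distribution function, and $\sinc a=\sin(a)/a$.

{\bf Log-concave distributions.} These have a density with a concave logarithm. The class is closed under marginals, convolutions and conditioning on convex sets. If $x$ is log-concave and isotropic and $v$ is a unit vector, then $v\cdot x$ has density at most $1$, and $\Pr(|v\cdot x|\ge s)\le e^{1-s}$. One- and two-dimensional marginals have density at most $Ce^{-c|z|}$ everywhere, and at least $c$ for $|z|\le c$ (see \cite{LV} and \cite[Section 2]{Zheng}). Polynomially many samples suffice to make a log-concave distribution isotropic up to any inverse polynomial error.

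Theorems \ref{thm:main} and \ref{thm:lc} rely on the recent proof of the Kannan--Lov\'asz--Simonovits conjecture. Theorem \ref{thm:gauss} does not.

\begin{theorem}[\cite{BKL}; see also \cite{BK}]\label{thm:kls}
If $x$ is log-concave and $F$ is locally Lipschitz, then
$\Var F(x)\le C\|\Cov(x)\|_{\rm op}\,\E|\nabla F(x)|^2$.
\end{theorem}

We use three learning algorithms as black boxes.

\begin{theorem}\label{thm:box}
Suppose that the marginal is log-concave.
\begin{enumerate}
\item \cite{Zheng} A halfspace with error at most $C\,\opt+\epsilon$ can be found in time $\poly(d,1/\epsilon)$.
\item \cite{ABL,DKTZ} If the marginal is isotropic, a homogeneous halfspace with error at most $C\,\opt_0+\epsilon$ can be found in time $\poly(d,1/\epsilon)$.
\item \cite{KKMS} A classifier with error at most $\opt+\delta$ can be found in time $d^{O_\delta(1)}$.
\end{enumerate}
\end{theorem}

{\bf Lists of directions.} For $u\in\R^d$, let $e(u)$ be the least error of a classifier $\sign(u\cdot x-t)$ with $t\in[-\infty,\infty]$. A classifier of this form with a random threshold, independent of the example, has expected error at least $e(u)$. Given a list of directions, empirical risk minimization on $O(d/\epsilon^2)$ examples finds a halfspace with error at most $\min_u e(u)+\epsilon$. So a proper learner only has to put one good direction on a list. If one run does so with probability $\rho$, we repeat it $O(1/\rho)$ times.

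\subsubsection{Localization by a random walk}

The two proper algorithms keep a guess $u$ for the optimal normal $w$. If $u$ is not yet good, then the labels must depend on $x$ in the direction $r$ that separates $u$ from $w$. We turn this dependence into a matrix $M\succeq0$ with $\tr M=1$ and $r^\top Mr\ge\kappa^2$, for a known $\kappa>0$. For $v\sim N(0,M)$, the normal tail and Markov's inequality give
\begin{equation}\label{eq:step}
\Pr\left(v\cdot r\ge\kappa\ \text{ and }\ |v|^2\le10\right)\ge1/20 .
\end{equation}
Thus a short step along $v$ moves $u$ towards $w$ with constant probability. We list all the points visited.

\subsubsection{Polynomial approximation after denoising}

In the Gaussian case $M$ is built from Hermite coefficients. For log-concave distributions, polynomials of small degree do not approximate the sign function well \cite{BS}. We avoid this obstacle by moving the examples. We show that a log-concave $x$ can be written as $z+b$, where $b$ has covariance $O(\delta^2)I$ and $z$ is subgaussian with variance proxy $O(\log(1/\delta))$. A halfspace hardly notices $b$, and polynomials in $z$ behave well. We cannot compute this decomposition, but one convex program finds a substitute for it on the sample, together with $M$.

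\subsubsection{The PTAS and its analysis}

Algorithm \ref{alg:ptas} starts from a constant-factor approximation $h_0$ and refines a partition into convex cells, as in \cite{DKM}. An example is a \emph{mistake} if $y\ne h_0(x)$. For a cell $B$, let $P_B$ be its probability, and let $q_B$ be the probability of a mistake in $B$. Let $\nu$ be the law of $x$ given $x\in B$, and let $\pi$ be the law of $x$ given a mistake in $B$. A halfspace $G$ is a \emph{cut} if $\pi(G)>0$ and $\nu(G)\le\pi(G)^2/256$.

\begin{algorithm}[H]
\caption{A PTAS under log-concave marginals (parameters $\alpha,\beta,\tau$)}\label{alg:ptas}
\begin{algorithmic}[1]
\STATE Compute $h_0$ by theorem \ref{thm:box}(1). The first cells are its two sides. Treat each cell $B$ by the first of the following rules that applies.
\STATE\label{st:small} If $q_B\le\tau$, predict with $h_0$ on $B$.
\STATE\label{st:dense} If $q_B\ge\beta P_B$, learn on $B$ by theorem \ref{thm:box}(3) with $\delta=\alpha\beta$.
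\STATE\label{st:cut} Make $\nu$ isotropic. Look for a cut whose normal, up to sign, is the top eigenvector of $\E_\pi xx^\top$ or an output of lemma \ref{lem:edge}. If one is found, split $B$ along it into two new cells. Otherwise predict with $h_0$ on $B$.
\end{algorithmic}
\end{algorithm}

{\bf Proof outline.} A potential function shows that there are polynomially many cells. The main point is that step \ref{st:cut} finds a cut whenever the optimal halfspace improves noticeably on $h_0$ in $B$. If the mistakes have a large second moment, the top eigenvector gives one. Otherwise the optimal halfspace slices off a tiny part of $\nu$ at a bounded distance from its mean. We call the normal of such a halfspace an \emph{edge}. The new ingredient is that the edges of any isotropic log-concave distribution have a net of size $\poly(d)$, which can be found without labels. This replaces the exhaustive search in $\mathrm{polylog}(1/\epsilon)$ dimensions used in \cite{DKM}.

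Sections \ref{sec:main}--\ref{sec:lc} prove the three theorems. Each uses one lemma about polynomials, and these lemmas are proved in section \ref{sec:poly}.

\subsection{Related work}

{\bf Upper bounds.} Polynomial $\ell_1$-regression for agnostic learning is due to \cite{KKMS}. Its Gaussian exponent $O(1/\epsilon^2)$ follows from the mollification method of \cite{DKN}, which we adapt in lemma \ref{lem:step}. Localization comes from \cite{ABL}, and \cite{Dan} combined it with regression. Constant factors for arbitrary thresholds were obtained in \cite{DKS} for Gaussians and in \cite{Zheng} for log-concave distributions. The result of \cite{DKM} applies to many classes besides halfspaces, which ours does not.

{\bf Lower bounds.} Under Gaussian marginals, a statistical query algorithm with error $\opt+\epsilon$ needs accuracy $d^{-\Omega(1/\epsilon^2)}$ or $2^{d^{\Omega(1)}}$ queries, for $d$ large in terms of $\epsilon$ \cite{DKPZ}. A nearly matching bound under a cryptographic assumption is in \cite{DKR}.

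{\bf Techniques.} Influence matrices, and averaging a halfspace over an unimportant direction, were used for proper learning in \cite{DKKTZ,TV}. Lemma \ref{lem:warm} is a special case of list-decodable mean estimation \cite{CSV} with a short direct proof. Our denoising uses the forward--backward decomposition of Lyons and Zheng \cite{LZ}. Sum-of-squares certificates for subgaussian vectors were studied in \cite{DHPT}. The net of edges uses random contractions as in tensor decomposition \cite{MSS}, and a known iteration of the Poincar\'e inequality on Appell polynomials (see \cite{BK}, and \cite{DKM} for a related use in learning).

\section{Proof of theorem \ref{thm:main}}\label{sec:main}

\begin{lemma}[a net of edges]\label{lem:edge}
For all $b_0\ge1$ and $0<\eta\le1$ there are $\beta>0$ and an algorithm with runtime $d^{O_{b_0,\eta}(1)}$ with the following property. Given samples from an isotropic log-concave $\nu$, it outputs a random vector $\hat w$. For every unit $w$ with $\nu(w\cdot x\ge b_0)\le2\beta$, we have $|\hat w-w|\le\eta$ with probability at least $d^{-O_{b_0,\eta}(1)}$. An inverse polynomial error in isotropy is allowed.
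\end{lemma}

\begin{proof}[Proof of theorem \ref{thm:main}]
Choose $s_0\ge1$ such that $e^{1-s}\le s^{-6}/4000$ for all $s\ge s_0$. Put
\[
C_0=s_0^2+5,\qquad \alpha=c\mu,\qquad \tau=\epsilon^4,\qquad b_0=\sqrt{C_0/\alpha},\qquad \eta=c\alpha^4 .
\]
Take $\beta\le c\alpha^2$ small enough for lemma \ref{lem:edge}.

\emph{Implementation.} By sampling, we can ensure that step \ref{st:small} applies only if $q_B\le2\tau$, and that otherwise $q_B\ge\tau$. Likewise, step \ref{st:dense} applies only if $q_B\ge\beta P_B/2$, and otherwise $q_B\le\beta P_B$. In step \ref{st:cut} we can sample from $\nu$ and $\pi$ at cost $O(1/\tau)$, and $\pi\le\nu/\tau$. So every cut has $\pi(G)\ge256\tau$. Call a cut \emph{strong} if $\nu(G)\le\pi(G)^2/1000$. We estimate the $\nu$- and $\pi$-measures of all halfspaces to within $\tau^2$, and accept $G$ if $\hat\pi(G)\ge500\tau$ and $\hat\nu(G)\le\hat\pi(G)^2/500$. This test accepts every strong cut, and it accepts only cuts. We estimate $\E_\pi xx^\top$ to within $1$ in operator norm, and run lemma \ref{lem:edge} $d^{O_\mu(1)}\log(1/\epsilon)$ times. By repetition, each step fails with probability at most $\epsilon^{C}$. The error in isotropy is negligible, so we treat $\nu$ as isotropic.

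\emph{The number of cells.} Let $\Psi=\sum_Bq_B^{1/2}P_B^{1/4}$, summed over the current cells. Initially $\Psi\le2$. A split along a cut with $\pi(G)=a$ multiplies the term of $B$ by at most
\[
a^{1/2}(a^2/256)^{1/4}+(1-a)^{1/2}\le1-a/4 .
\]
Since $P_B\ge q_B\ge\tau$ and $a\ge256\tau$, this decreases $\Psi$ by at least $64\tau^{7/4}$. So there are $\poly(1/\epsilon)$ cells, and the runtime is as claimed. Also $\sum_Bq_B^{3/4}\le\Psi\le2$. Hence the cells finished in step \ref{st:small} contain mistakes of total probability at most $2(2\tau)^{1/4}\le3\epsilon$.

\emph{Finding a cut.} Let $h^*$ be an optimal halfspace, and let $B$ reach step \ref{st:cut}. As $h_0$ is constant on $B$, the part of $B$ where $h^*\ne h_0$ is its intersection with a halfspace $H$. The error of $h_0$ on $B$ exceeds that of $h^*$ by
\[
2q_B\pi(H)-P_B\nu(H)\le q_B\pi(H).
\]
Suppose that this gain is more than $\alpha q_B$. Then $\pi(H)>\alpha$ and $\nu(H)\le2\beta$. We claim that one of the tested directions gives a strong cut.

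Assume first that $\|\E_\pi xx^\top\|_{\rm op}>C_0$. The computed unit eigenvector $v$ then has $\E_\pi(v\cdot x)^2>s_0^2+3$. Since $\int_{s_0}^\infty2s\cdot s^{-3}ds\le2$, some $s\ge s_0$ has $\pi(|v\cdot x|\ge s)\ge s^{-3}$. One of the halfspaces $\{\pm v\cdot x\ge s\}$ has $\pi$-measure at least $s^{-3}/2$. Its $\nu$-measure is at most $e^{1-s}$, so it is a strong cut.

Assume now that $\E_\pi xx^\top\preceq C_0I$, and write $H=\{w\cdot x\ge b\}$ with $|w|=1$. By Markov's inequality $b\le b_0$. So lemma \ref{lem:edge} supplies $\hat w$ with $|\hat w-w|\le\eta$. Let $G=\{\hat w\cdot x\ge b-\sqrt\eta\}$. The event $|(\hat w-w)\cdot x|\ge\sqrt\eta$ has measure at most $C_0\eta$ under $\pi$, and at most $\eta$ under $\nu$. Therefore
\[
\pi(G)\ge\alpha-C_0\eta\ge\alpha/2,\qquad \nu(G)\le2\beta+2\sqrt\eta+\eta\le\alpha^2/4000,
\]
and $G$ is a strong cut.

\emph{The error.} On a cell finished in step \ref{st:cut} we thus lose at most $\alpha q_B$ against $h^*$. On a cell finished in step \ref{st:dense} we lose at most $\alpha\beta P_B\le2\alpha q_B$. The total error is at most $\opt+2\alpha\Err_\cd(h_0)+3\epsilon\le(1+\mu)\opt+O(\epsilon)$.
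\end{proof}

\section{Proof of theorem \ref{thm:gauss}}\label{sec:gauss}

For the sphere, multiply each $x$ by an independent $\chi_d$-distributed radius $\rho$. The marginal becomes Gaussian, and homogeneous halfspaces keep their errors. Moreover, $\sign(u\cdot\rho x-t)$ is a classifier in direction $u$ with the random threshold $t/\rho$. So $e(u)$ on the sphere is at most $e(u)$ in the Gaussian problem, and it suffices to treat the latter.

Let $h^*=\sign(w\cdot x-t)$ be optimal, with $|w|=1$. By trying both signs of the labels we may assume $t\ge0$. Put $p=\Phi(-t)$. Call $u$ \emph{good} if $e(u)\le(1+\mu)\opt+\epsilon$. The constant $-1$ has error at most $\opt+p$, so we may assume $p>\mu\,\opt+\epsilon$. Put
\[
\eta=\opt+\epsilon,\qquad K=\max(1,\eta/p)\le1/\mu,\qquad \bar t=\max(1,t)\lesssim\sqrt{\log(1/\epsilon)} .
\]
The algorithm needs $\eta,p,\varphi(t)$ and $\bar t$ only up to a factor of $2$, and it tries all the possibilities.

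\begin{lemma}[warm start]\label{lem:warm}
In time $\poly(d,1/\epsilon)$ and with probability $\epsilon^{O(1)}$, we can find a unit $u$ with $|u-w|\le D_0:=\min(\sqrt2,C\sqrt K/\bar t)$.
\end{lemma}

\begin{proof}
If $D_0=\sqrt2$, one of $\pm e_1$ will do. Otherwise $t^2\ge K$. Let $q=\Pr(y=1)$, let $\pi$ be the law of $x$ given $y=1$, and let $\gamma$ be its law given $y=h^*(x)=1$. Since $h^*$ is no worse than the constant $-1$, we have $\Pr(y=h^*(x)=1)\ge p/2$. Also $q\le p+\opt\le2Kp$. Thus $\gamma\le4K\pi$, and $\gamma$ is at most twice the Gaussian conditioned on $h^*=1$. That conditional law has covariance at most $I$ and mean $m=t'w$ with $t'\ge t$. Hence $\Cov\gamma\preceq2I$, and the mean $m_\gamma$ satisfies $|m_\gamma-m|\le\sqrt2$.

Estimate $\E_\pi xx^\top$ to within $1$ in operator norm. Let $\Pi$ project on the eigenvectors of the estimate with eigenvalue at least $4$, and let $\ell$ be its rank. By Jensen's inequality,
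\[
e^{3\ell/4}\le\E_\pi e^{|\Pi x|^2/4}\le2^{\ell/2}/q ,
\]
so $\ell\lesssim\log(1/q)\lesssim t^2$. A unit $v$ with $\Pi v=0$ has $(v\cdot m_\gamma)^2\le4K\,\E_\pi(v\cdot x)^2\le20K$.

Let $\bar x$ be the average of $n=\lceil t^2/K\rceil$ samples from $\pi$. With probability at least $(4K)^{-n}\ge e^{-O(t^2)}=\epsilon^{O(1)}$ they all have $h^*=1$. Given this, they are independent samples from $\gamma$, and $\E|\Pi(\bar x-m_\gamma)|^2\le2\ell/n\lesssim K$. So with conditional probability $1/2$ we have $|\Pi\bar x-m|\lesssim\sqrt K$. Take $u=\Pi\bar x/|\Pi\bar x|$.
\end{proof}

We need to approximate a step with an error proportional to the density at the step.

\begin{lemma}[approximating a step]\label{lem:step}
Let $R\ge1$, $|\tau|\le\sqrt R$ and $H_\tau=1_{[\tau,\infty)}$. There is a polynomial $p_\tau$ of degree $k=O(R^2)$, depending continuously on $\tau$, such that under $N(0,1)$,
\[
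\|p_\tau-H_\tau\|_1\lesssim\varphi(\tau)/R\qquad\text{and}\qquad\|p_\tau-H_\tau\|_2^2\lesssim\varphi(\tau).
\]
\end{lemma}

\begin{lemma}[finding a direction]\label{lem:dir}
Let $u$ be a unit vector that is not good, with $D:=|u-w|\le D_0$. Write $w=u\cos\theta+r\sin\theta$, where $r\perp u$ is a unit vector and $0<\theta\le\pi/2$. Let $a=D\varphi(t)$. Then $D\gtrsim\epsilon$. In time $d^{O(1/\mu^2)}\poly(1/\epsilon)$ and with probability $1/2$, we can compute $M\succeq0$ with $\tr M=1$, $Mu=0$ and $r^\top Mr\gtrsim\mu^2\eta/a$. If $a\ge C_1\eta$, for a universal constant $C_1$, then also $r^\top Mr\gtrsim1$.
\end{lemma}

\begin{proof}
Write $e=e(u)$ and $\Delta=e-\opt$. As $u$ is not good, $e\ge\eta$ and $\Delta\ge\max(\epsilon,\mu e/2)$. Decompose $x=su+z$ with $z\perp u$. The indicator of $h^*=1$ and its average over $z$ are
\[
H=H_{\tau(s)}(r\cdot z),\qquad \bar H=\Phi(-\tau(s)),\qquad\text{where }\ \tau(s)=\frac{t-s\cos\theta}{\sin\theta}.
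\]
The substitution $s=t\cos\theta+\sigma\sin\theta$ gives, for every bounded $F$,
\begin{equation}\label{eq:fiber}
\E\left[\varphi(\tau(s))F(\tau(s))\right]=\varphi(t)\sin\theta\ \E_{\sigma\sim N(0,1)}F(t\sin\theta-\sigma\cos\theta).
\end{equation}
Note that $\sin\theta\asymp D$ and $t\sin\theta\lesssim\sqrt K$. Let $b=\E\bar H(1-\bar H)=\|H-\bar H\|_2^2=\frac12\|H-\bar H\|_1$. Since $\Phi(\tau)\Phi(-\tau)\asymp\varphi(\tau)/(1+|\tau|)$, equation \eqref{eq:fiber} gives $a/\sqrt K\lesssim b\lesssim a$.

We claim that
\begin{equation}\label{eq:ae}
a\lesssim e .
\end{equation}
Any function of $s$ disagrees with $h^*$ with probability at least $b$, so $b\le e+\opt\le2e$. This proves \eqref{eq:ae} if $K=1$. If $K>1$, then $\varphi(t)\lesssim\bar tp$ gives $a\lesssim\sqrt Kp\le\eta\le e$.

The function $\bar H$ is nondecreasing in $s$, so it is a mixture of threshold classifiers in direction $u$. Hence $\E[y(H-\bar H)]\ge\Delta$. In particular $\epsilon\le2b\lesssim D$. Compute a threshold classifier $h$ in direction $u$ with error at most $e+\epsilon\le2e$, and let $g=(y-h(x))/2$. As $h$ depends only on $s$,
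\[
|g|\le1,\qquad\E g^2\le2e,\qquad\E[g(H-\bar H)]\ge\Delta/2 .
\]

Take $R=C/\mu$, so large that $\sqrt R\ge2t\sin\theta$. Define $f=p_{\tau(s)}(r\cdot z)-\E_zp_{\tau(s)}(r\cdot z)$ if $|\tau(s)|\le\sqrt R$, and $f=0$ otherwise. By lemma \ref{lem:step} and \eqref{eq:fiber},
\[
\|f-(H-\bar H)\|_1\lesssim a/R+a\Pr(|\sigma|>\sqrt R/2)\lesssim a/R,\qquad\|f\|_2^2\lesssim a .
\]
Split the $s$-axis into $n=\lceil C/\epsilon\rceil$ intervals of equal Gaussian measure. Let $\bar f$ be the conditional expectation of $f$ given $z$ and the interval containing $s$. For fixed $z$, both $H$ and $\bar H$ are monotone in $s$, so this averaging moves each of them by at most $1/n$ in $L^1$. With \eqref{eq:ae} we get
\[
\E[g\bar f]\ge\Delta/2-O(a/R)-2/n\ge\Delta/4,\qquad\|\bar f\|_2^2\lesssim a .
\]

For an interval $I$, let $T_{I,j}$ be the symmetric tensor on $u^\perp$ that represents the degree $j$ Hermite component of $\E[g\mid s\in I,z]$. Its Frobenius norm is the $L^2$ norm of that component. Its product with $r^{\otimes j}$ is $\E[g\,\mathrm h_j(r\cdot z)\mid s\in I]$, where $\mathrm h_j$ is the normalized Hermite polynomial. View $T_{I,j}$ as a matrix whose rows are given by its first index, and put
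\[
M_0=\frac1n\sum_I\sum_{j=1}^kT_{I,j}T_{I,j}^\top .
\]
By Bessel's inequality $\tr M_0\le2e$. On each interval, $\bar f$ is a combination of $\mathrm h_1(r\cdot z),\dots,\mathrm h_k(r\cdot z)$. Also $|\langle T_{I,j},r^{\otimes j}\rangle|\le|T_{I,j}^\top r|$. So Cauchy--Schwarz gives $\E[g\bar f]^2\le\|\bar f\|_2^2\,r^\top M_0r$, and hence $r^\top M_0r\gtrsim\Delta^2/a\gtrsim\epsilon^2$.

Each entry of $T_{I,j}$ is the mean of an observable variable with variance at most $n$. Thus $d^{O(k)}\poly(1/\epsilon)$ samples give estimates for which both bounds on $M_0$ hold up to constants. Dividing by the trace, we obtain $M$ with
\[
r^\top Mr\gtrsim\Delta^2/(ea)\gtrsim\mu^2\eta/a .
\]
If $a\ge C_1\eta$, then \eqref{eq:ae} gives $e\ge2\opt$. In that case $\Delta\ge e/2$, and $\Delta^2/(ea)\gtrsim e/a\gtrsim1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:gauss}]
Start with the vector of lemma \ref{lem:warm}. Work in phases $j=0,1,\dots$, with $D_j=2^{-j}D_0$ and $a_j=D_j\varphi(t)$, until $D_j\le c\epsilon$. Put
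\[
\kappa_j^2=c\quad\text{if }a_j\ge2C_1\eta,\qquad\qquad\kappa_j^2=c\min(1,\mu^2\eta/a_j)\quad\text{otherwise}.
\]
Phase $j$ has $\lceil C/\kappa_j^2\rceil$ steps. In each step we toss a fair coin and either stay or move. To move, compute $M$ by lemma \ref{lem:dir}, draw $v\sim N(0,M)$, and replace $u$ by $u'=(u+\lambda v)/|u+\lambda v|$, where $\lambda=\kappa_jD_j/40$.

Suppose that no good vector has been visited, and that $D=|u-w|\le D_j$. If $D\le D_j/2$, call the step successful if we stay. Otherwise $r^\top Mr\ge\kappa_j^2$ when lemma \ref{lem:dir} succeeds. Call the step successful if we move and the event in \eqref{eq:step} occurs. Here $D_j/\sqrt8\le\sin\theta\le D_j$, so $\lambda\le\kappa_j\sin\theta/10$, and
\[
u'\cdot w\ge(\cos\theta+\lambda\kappa_j\sin\theta)(1-5\lambda^2)\ge\cos\theta+0.4\,\lambda\kappa_j\sin\theta .
\]
So $D^2=2-2u\cdot w$ decreases by $\Omega(\kappa_j^2D_j^2)$. A phase of successful steps therefore visits a good vector or ends with $D\le D_{j+1}$. After the last phase $D\le c\epsilon$, and $u$ is good by lemma \ref{lem:dir}.

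Each step is successful with constant probability. Summing a geometric series, the number of steps is
\[
\lesssim\log\frac1\epsilon+\sum_{j:\,a_j<2C_1\eta}\frac{a_j}{\mu^2\eta}\lesssim\log\frac1\epsilon+\frac1{\mu^2}.
\]
So one run visits a good vector with probability $\epsilon^{O(1)}2^{-O(1/\mu^2)}$, and repetition gives the theorem.
\end{proof}

\section{Proof of theorem \ref{thm:lc}}\label{sec:lc}

The next lemma takes the place of the Hermite expansion.

\begin{lemma}[certificate]\label{lem:cert}
Let $(x,g)$ be a random pair such that $x$ is log-concave, $\E xx^\top\preceq CI$, $|g|\le1$ and $\E g=0$. Let $f(a)=\cos(a+\phi)$, $R\ge1$ and $0<\zeta\le1/2$. In time $(dR/\zeta)^{O(R^2\log(R/\zeta))}$ and with probability $1/2$, we can compute from samples a matrix $M\succeq0$ with $\tr M\lesssim1/\zeta$ and
\[
\E[gf(v\cdot x)]\le v^\top Mv+O(\zeta)\qquad\text{for all }|v|\le R .
\]
\end{lemma}

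Fix a halfspace $\sign(w\cdot x-t)$ with $|w|=1$, and parameters $\theta>0$ and $R\ge1$. Let $\nu$ be a distribution of examples whose marginal is log-concave with $\E_\nu xx^\top\preceq CI$. Let $U$ have density proportional to $\sinc^4(Ra/(4\theta))$. Its characteristic function $\chi$ vanishes outside $[-R/\theta,R/\theta]$, and $\E U^2\lesssim(\theta/R)^2$. With $x'$ an independent point from $\nu$, define the randomized classifier
\[
\tilde h_u(x)=\sign\big(u\cdot x+(w-u)\cdot x'-t+U\big).
\]
It is used only in the analysis. Its threshold does not depend on $x$, so $e(u)\le\Err_\cd(\tilde h_u)$.

\begin{lemma}[the walk]\label{lem:walk}
Suppose we are given $u_0$ with $|u_0-w|\le\theta$, and $0<\delta\le1/2$. In time $2^{\poly(R/\delta)}d^{O(R^2\log(R/\delta))}$ we can produce a list that, with probability $0.99$, contains a vector $u$ with $|u-w|\le\theta$ and $\Err_\nu(\tilde h_u)\le\Err_\nu(\tilde h_w)+\delta$.
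\end{lemma}

\begin{proof}
Let $r=w-u$, and suppose that $|r|\le\theta$ but the error bound fails. Fourier inversion gives $\E\sign(a+U)=\frac2\pi\int_0^{R/\theta}\chi(\xi)\frac{\sin\xi a}{\xi}d\xi$. Therefore
\[
\int_0^{R/\theta}\frac{|\Gamma(\xi)|}{\xi}\,d\xi\ge3\delta,\qquad\text{where }\ \Gamma(\xi)=\E_\nu\left[ye^{i\xi u\cdot x}\left(e^{i\xi r\cdot x}-\E_\nu e^{i\xi r\cdot x}\right)\right].
\]
The integrand is $O(\theta)$. The range $\xi\le c\delta/\theta$ contributes at most $\delta$, and so does the set where the integrand is at most $\delta\theta/R$. Thus a uniform $\xi\in[0,R/\theta]$ has $|\Gamma(\xi)|\gtrsim\delta^2/R$ with probability $\Omega(\delta/R)$. For such $\xi$, some phases $\phi',\phi\in\{0,\frac\pi2,\pi,\frac{3\pi}2\}$ satisfy
\[
\Cov_\nu\big(y\cos(\xi u\cdot x+\phi'),\ \cos(\xi r\cdot x+\phi)\big)\gtrsim\delta^2/R .
\]

Choose $\xi,\phi',\phi$ at random. Let $g$ be half the difference between $y\cos(\xi u\cdot x+\phi')$ and an independent copy of it. Apply lemma \ref{lem:cert} with $\zeta=c\delta^2/R$. If the choice was right, taking $v=\xi r$ gives $\xi^2r^\top Mr\ge\zeta$. After dividing $M$ by its trace, we have $r^\top Mr\ge\kappa^2\theta^2$ with $\kappa=c\zeta/R$. Draw $v\sim N(0,M)$ and replace $u$ by $u+\kappa\theta v/10$. On the event \eqref{eq:step}, with $\kappa\theta$ in place of $\kappa$, the quantity $|r|^2$ decreases by at least $\kappa^2\theta^2/10$.

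This cannot happen more than $10/\kappa^2$ times, and each step succeeds with probability $\Omega(\delta/R)$. So a walk of $\lceil10/\kappa^2\rceil+1$ steps from $u_0$ visits a vector as required with probability $2^{-\poly(R/\delta)}$. We repeat it.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:lc}]
Take $R=C/\mu$. We run two algorithms and keep the better output.

For the additive bound, make the marginal approximately isotropic. Let $(w,t)$ be optimal; there is nothing to prove if the optimum is a constant. Apply lemma \ref{lem:walk} with $\nu=\cd$, $u_0=0$, $\theta=1$ and $\delta=\mu/4$. The density of $w\cdot x$ is $O(1)$, so $\Err_\cd(\tilde h_w)\le\opt+O(\E|U|)\le\opt+\mu/4$. Hence $e(u)\le\opt+\mu/2$ for some $u$ on the list.

For the multiplicative bound, let $\sign(w\cdot x)$ have error $\opt_0$. By the lower bound on planar densities, two homogeneous halfspaces disagree with probability at least $c$ times their angle. So theorem \ref{thm:box}(2) gives a unit $u_0$ with $|u_0-w|\le\theta$ for some $\theta\asymp\opt_0+\epsilon$, and we try all dyadic values of $\theta$. If $\theta\ge1$, the additive bound with $c\mu$ in place of $\mu$ suffices. Otherwise let $L=C/\mu$, and let $\nu$ be $\cd$ conditioned on the strip $B=\{|u_0\cdot x|\le L\theta\}$. The density bounds give $\Pr(B)\asymp\min(L\theta,1)\gtrsim\epsilon$ and $\E_\nu xx^\top\preceq CI$. Apply lemma \ref{lem:walk} with $\delta=c\mu/L$.

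We claim that if $|u-w|\le\theta$, then
\begin{equation}\label{eq:out}
\Pr\left(x\notin B\ \text{ and }\ \tilde h_u(x)\ne\sign(u_0\cdot x)\right)\lesssim\theta/L .
\end{equation}
On this event $L\theta<|u_0\cdot x|\le3|Y|$, where $Y$ is one of $(w-u)\cdot x'$, $U$ and $(u-u_0)\cdot x$. The first two are independent of $x$. For them the probability is at most
\[
6\,\E\left[|Y|\,1_{|Y|>L\theta/3}\right]\lesssim\E Y^2/(L\theta)\lesssim\theta/L .
\]
For the third, let $z$ be the projection of $x$ on a plane containing $u_0$ and $u$. Then $L\theta<|u_0\cdot z|\le6\theta|z|$. So $|z|>L/6$, and $z$ lies in a union of sectors of total angle $O(\theta)$. The probability of this is $O(\theta e^{-cL})$, which proves \eqref{eq:out}.

Apply \eqref{eq:out} to $w$ and to the vector $u$ of lemma \ref{lem:walk}. We get
\[
e(u)\le\Err_\cd(\tilde h_w)+\delta\Pr(B)+O(\theta/L)\le\opt_0+O(\theta/R+\delta L\theta+\theta/L)\le\opt_0+\mu(\opt_0+\epsilon).
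\]
In both cases $R^2\log(R/\delta)\lesssim\log(2/\mu)/\mu^2$, which gives the runtime.
\end{proof}

\section{Polynomial approximation}\label{sec:poly}

\subsection{Edges: proof of lemma \ref{lem:edge}}

Throughout this subsection $x$ is isotropic and log-concave. Let $\Lambda(a)=\log\E e^{a\cdot x}$, and let $\ck_n=\nabla^n\Lambda(0)$ be the cumulant tensors. For a Gaussian, $\E[xp(w\cdot x)]=w\,\E p'(w\cdot x)$. We first show that this identity fails badly at an edge.

\begin{lemma}\label{lem:stein}
For all $b_0,\eta>0$ there is $J$ with the following property. If $|w|=1$ and $\Pr(w\cdot x\ge b_0)\le1/J$, then some polynomial $p$, with degree and coefficients bounded by $J$, satisfies $\E p'(w\cdot x)=1$ and $|\E[xp(w\cdot x)]|\le\eta/2$.
\end{lemma}

\begin{proof}
Otherwise there is a counterexample $(x_J,w_J)$ for every integer $J$, in some dimension. The variables $Z_J=w_J\cdot x_J$ have uniformly exponential tails. Pass to a subsequence, and couple the $x_J$ so that $Z_J\to Z$ in every $L^q$ with $q<\infty$. Then $Z$ is isotropic and log-concave, and $b:=\operatorname{ess\,sup}Z\le b_0$.

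Let $f(z)=e^{\lambda z}/\E e^{\lambda Z}$, so that $\E f'(Z)=\lambda$. For unit $v$ we have $\E e^{v\cdot x_J/2}\le C$. The entropy inequality then gives
\[
\tfrac12\E[(v\cdot x_J)f(Z)]\le\log C+\E[f(Z)\log f(Z)]\le\log C+\lambda b-\log\E e^{\lambda Z}.
\]
The right side is $o(\lambda)$ as $\lambda\to\infty$. Fix $\lambda$ such that $|\E[x_Jf(Z)]|\le\eta\lambda/8$ for all $J$.

Polynomials are dense in $L^2(Z)$, since $Z$ has exponential tails. Choose a polynomial $p$ with $p'$ close to $f'$ in $L^2(Z)$ and $\E p(Z)=\E f(Z)$. By the Poincar\'e inequality, $p$ is close to $f$ as well. So for all large $J$ we have $\E p'(Z_J)\ge\lambda/2$ and
\[
|\E[x_Jp(Z_J)]|\le\eta\lambda/8+\|p(Z_J)-f(Z)\|_2\le\eta\lambda/4 .
\]
Dividing $p$ by $\E p'(Z_J)$ gives a contradiction for large $J$.
\end{proof}

\begin{lemma}\label{lem:flat}
For $m,n\ge1$, the tensor $\ck_{m+n}$, viewed as a $d^m\times d^n$ matrix, has operator norm $O_{m,n}(1)$.
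\end{lemma}

\begin{proof}
Define symmetric tensors $\cp_m(x)$ by $e^{a\cdot x-\Lambda(a)}=\sum_m\langle\cp_m(x),a^{\otimes m}\rangle$. Then $\cp_0=1$, and $\E\cp_m=0$ for $m\ge1$. For symmetric $T$ we have $\partial_i\langle\cp_m,T\rangle=\langle\cp_{m-1},T(e_i,\cdot)\rangle$. Theorem \ref{thm:kls} and induction give $\E\langle\cp_m,T\rangle^2\le C^m\|T\|_F^2$. So the $d^m\times d^n$ matrix $B_{m,n}=\E[\cp_m\otimes\cp_n]$ has norm at most $C^{m+n}$. Near $a=b=0$,
\[
\Lambda(a+b)-\Lambda(a)-\Lambda(b)=\log\Big(1+\sum_{m,n\ge1}\langle B_{m,n},a^{\otimes m}\otimes b^{\otimes n}\rangle\Big).
\]
Compare the terms of bidegree $(m,n)$. As a form on symmetric tensors, $\ck_{m+n}$ is a linear combination of Kronecker products of the matrices $B_{i,j}$, with coefficients depending only on $m$ and $n$. The operator norm is multiplicative on such products.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:edge}]
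Take $J$ and $p$ from lemma \ref{lem:stein}, and $\beta=1/(2J)$. Comparing coefficients of $a$ in $\E[xe^{aw\cdot x}]=\nabla\Lambda(aw)\,\E e^{aw\cdot x}$ gives
\[
\E[xp(w\cdot x)]=\sum_{n=0}^Jc_n\,\ck_{n+1}(\cdot,w^{\otimes n}),\qquad c_n=\frac{\E p^{(n)}(w\cdot x)}{n!}.
\]
Here $|c_n|\le C_J$ for a constant depending only on $J$. The term $n=0$ vanishes, and the term $n=1$ equals $w$. So $w$ is within $\eta/2$ of $s=-\sum_{n\ge2}c_n\ck_{n+1}(\cdot,w^{\otimes n})$.

For $\xi\in\R^d$, let $A_n(\xi)$ be the $d\times d^{n-1}$ matrix $\ck_{n+1}(\xi,\cdot,\cdot)$. Let $A_n^*$ be the adjoint of this linear map, and let $\|\cdot\|_*$ be the nuclear norm. Then $s$ belongs to the symmetric convex set
\[
S=\Big\{\sum_{n=2}^JA_n^*(Y_n):\ \|Y_n\|_*\le C_J\Big\},
\]
which does not depend on $w$. Its support function is $h_S(\xi)=C_J\sum_n\|A_n(\xi)\|_{\rm op}$.

Let $\xi$ be a standard Gaussian vector. For a Gaussian series of $d_1\times d_2$ matrices $N_i$, we have $\E\|\sum_i\xi_iN_i\|\le\sigma\sqrt{2\log(d_1+d_2)}$, where $\sigma^2=\max(\|\sum N_iN_i^\top\|,\|\sum N_i^\top N_i\|)$ \cite[Theorem 4.1.1]{Tropp}. For $N_i=A_n(e_i)$, these two norms are the squared norms of $\ck_{n+1}$ as a $d\times d^n$ and as a $d^2\times d^{n-1}$ matrix. By lemma \ref{lem:flat}, $\E h_S(\xi)\le W$ for some $W=O_J(\sqrt{\log d})$.

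Let $L=64W/\eta^2$. The algorithm outputs the Euclidean projection $\hat w$ of $\xi/L$ on $S$, which is a convex program of polynomial size. The symmetric set $E=\{h_S\le2W\}$ has Gaussian measure at least $1/2$. Hence $E+Ls$ has measure at least $\frac12e^{-L^2|s|^2/2}=d^{-O_{J,\eta}(1)}$. If $\xi=Ls+\xi_0$ with $\xi_0\in E$, the variational inequality for the projection gives
\[
|\hat w-s|^2\le\xi_0\cdot(\hat w-s)/L\le4W/L=\eta^2/16 .
\]
So $|\hat w-w|\le3\eta/4$. Finally, $d^{O(J)}$ samples estimate the cumulants to any inverse polynomial accuracy. This error, and an inverse polynomial error in isotropy, move $S$ by an inverse polynomial amount in Hausdorff distance. The remaining $\eta/4$ covers the effect on $\hat w$.
\end{proof}

\subsection{A Gaussian step: proof of lemma \ref{lem:step}}

Let $U$ have density $\rho(a)$ proportional to $\sinc^4(Ra)e^{-Ra^2}$. Then $\rho(a)\lesssim R\min(1,(Ra)^{-4})e^{-Ra^2}$. Since $|\tau a|-Ra^2\le1/4$, we have $\E|U|e^{|\tau U|}\lesssim1/R$. The function $F=\E H_{\tau+U}$ takes values in $[0,1]$, and
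\[
\|F-H_\tau\|_2^2\le\|F-H_\tau\|_1\le\E|\Phi(\tau+U)-\Phi(\tau)|\le\varphi(\tau)\,\E|U|e^{|\tau U|}\lesssim\varphi(\tau)/R .
\]

Let $p_\tau$ be the Hermite expansion of $F$, truncated at degree $k=\lceil500R^2\rceil$. As $\mathrm h_j'=\sqrt j\,\mathrm h_{j-1}$, the norm $\|F-p_\tau\|_2$ is at most the norm of the part of $F'(a)=\rho(a-\tau)$ of Hermite degree at least $k$. Now
\[
F'(a)=\frac1{2\pi}\int\chi(\xi)e^{-i\xi(a-\tau)}d\xi ,
\]
where $\chi$ is the characteristic function of $U$. The Fourier transform of $\sinc^4(Ra)$ is nonnegative and supported on $[-4R,4R]$. So $|\chi(\xi)|\lesssim\sqrt R\,e^{-(|\xi|-4R)^2/(4R)}$ for $|\xi|\ge4R$, and $\int_{|\xi|>8R}|\chi|\lesssim\sqrt R\,e^{-4R}$.

The squared moduli of the Hermite coefficients of $e^{-i\xi a}$ form the Poisson distribution with mean $\xi^2$. For $|\xi|\le8R$, its tail from $k$ on is at most $(64eR^2/k)^k\le e^{-k}$. Hence
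\[
\|F-p_\tau\|_2\lesssim Re^{-k/2}+\sqrt R\,e^{-4R}\lesssim\varphi(\sqrt R)/R\le\varphi(\tau)/R ,
\]
and both claims follow. \qed

\subsection{Denoising: proof of lemma \ref{lem:cert}}

Below, $G$ is an independent standard Gaussian vector.

\begin{lemma}[denoising]\label{lem:denoise}
Let $x$ be log-concave with mean $m$ and $\E xx^\top\preceq CI$. Let $0<\delta\le1/2$ and $\tilde x=x+\delta G$. There are $T\asymp\log(1/\delta)$ and a $2$-Lipschitz function $z=z(\tilde x)$ such that
\[
\E(x-z)(x-z)^\top\preceq O(\delta^2)I,\qquad\text{and}\qquad\E\psi(z)\le\E\psi(m+\sqrt{2T}G)\ \text{ for all convex }\psi .
\]
\end{lemma}

\begin{proof}
The density of $\tilde x$ is $e^{-V}$, where $V$ is smooth and $0\preceq\nabla^2V\preceq\delta^{-2}I$. Consider the stationary reversible diffusion $dX_s=-\nabla V(X_s)ds+\sqrt2\,dB_s$ with $X_0=\tilde x$ (see \cite{BGL}). Put
\[
b(\tilde x)=\E[X_T\mid X_0=\tilde x]-m,\qquad z=\tilde x-b(\tilde x).
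\]
As $V$ is convex, the distance between two solutions driven by the same Brownian motion does not increase. So $b$ is $1$-Lipschitz. By theorem \ref{thm:kls} the diffusion has spectral gap at least $c$. Therefore $\E bb^\top\preceq Ce^{-cT}I\preceq\delta^2I$ for a suitable $T$. Since $x-z=b-\delta G$, the first claim follows.

Following \cite{LZ}, define
\[
N=X_T-X_0+\int_0^T\nabla V(X_s)ds,\qquad N'=X_0-X_T+\int_0^T\nabla V(X_s)ds .
\]
Then $N=\sqrt2B_T$ is $N(0,2TI)$, and by reversibility so is $N'$. Also $z=\E[m+(N'-N)/2\mid X_0]$. Jensen's inequality gives $\E\psi(z)\le\frac12\E\psi(m+N')+\frac12\E\psi(m-N)$.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:cert}]
Take $z$ and $T$ from lemma \ref{lem:denoise} with $\delta=\zeta/R$, and let $k=\lceil CR^2T\rceil$. Let $p$ be the Taylor polynomial of $f$ at $0$ of degree $k-1$, and let $Q(a)=(10a/k)^{2k}$. For $j\in\{k-2,k-1,k\}$ we have $|a|^j/j!\le2^{-j}|10a/k|^j$. So Taylor's theorem gives, on all of $\R$,
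\begin{equation}\label{eq:taylor}
|f-p|\le\zeta+Q,\qquad(p')^2\le3+Q,\qquad|p''|\le2+Q'' .
\end{equation}
Define
\[
F(v;x,g,z)=g\,p(v\cdot z)+Q(v\cdot z)+(v\cdot(x-z))^2/\zeta .
\]
Since $f$ is $1$-Lipschitz and $|a|\le\zeta+a^2/\zeta$, for every $v$ and every choice of $z$ we have
\begin{equation}\label{eq:sound}
gf(v\cdot x)\le F(v;x,g,z)+2\zeta .
\end{equation}

\emph{The program.} A \emph{pseudo-expectation} is a linear functional $\pE$ on polynomials in $v$ of degree at most $2k$ that is nonnegative on squares, with $\pE1=1$ and $\pE|v|^{2j}\le R^{2j}$ for $j\le k$. Evaluation at a point with $|v|\le R$ is an example. By Cauchy--Schwarz, $|\pE v^\alpha|\le R^{|\alpha|}$ for every monomial. Given samples $(x_i,g_i)_{i\le N}$, we minimize
\begin{equation}\label{eq:prog}
\max_{\pE}\ \pE\Big[\frac1N\sum_iF(v;x_i,g_i,z_i)-v^\top Mv\Big]
\end{equation}
over $M\succeq0$ with $\tr M\le C/\zeta$, and over $z_1,\dots,z_N$ of norm at most $\poly(N)$.

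This is a convex program. Indeed, the second derivative of $F$ with respect to $z$ in a direction $u$ is
\[
(u\cdot v)^2\left(gp''+Q''+2/\zeta\right)(v\cdot z).
\]
By \eqref{eq:taylor} the univariate polynomial in brackets is nonnegative, hence a sum of squares. So $\pE F$ is convex in $z$. The maximum over $\pE$ is a semidefinite program of size $d^{O(k)}$, and it supplies subgradients. The ellipsoid method therefore solves \eqref{eq:prog} to accuracy $\zeta$ in time $\poly(N,d^k)$.

\emph{The value is $O(\zeta)$.} We first bound the population version, using the $z$ of lemma \ref{lem:denoise}. Fix $\pE$. The first claim of that lemma gives
\[
\E\,\pE(v\cdot(x-z))^2/\zeta\lesssim\delta^2R^2/\zeta=\zeta .
\]
The function $\psi(z)=\pE Q(v\cdot z)$ is convex. Also, $\E(v\cdot G)^{2k}=(2k-1)!!\,|v|^{2k}$ with $(2k-1)!!\le k^k$, and $|m|^{2k}|v|^{2k}-(v\cdot m)^{2k}$ is a sum of squares. Thus
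\[
\E\psi(z)\le\psi(2m)+\E\psi(\sqrt{8T}G)\le\Big(\frac{20|m|R}k\Big)^{2k}+\Big(\frac{800TR^2}k\Big)^k\le\zeta .
\]

For the remaining term, $\E g=0$ and theorem \ref{thm:kls} give $|\E[g\,h(\tilde x)]|\lesssim\|\nabla h\|_2$ for locally Lipschitz $h$ of polynomial growth. By the Riesz representation theorem there is a vector field $W$ with $\E|W|^2\lesssim1$ and $\E[g\,h(\tilde x)]=\E[W\cdot\nabla h]$ for all such $h$. Let $W'=(Dz)W$, where $Dz$ is the Jacobian of $z(\cdot)$, so that $|W'|\le2|W|$. Taking $h=p(v\cdot z)$, we get the following identity of polynomials in $v$:
\[
\E[g\,p(v\cdot z)]=\E[(v\cdot W')\,p'(v\cdot z)] .
\]
Put $M=\E[W'W'^\top]/\zeta$. It does not depend on $\pE$, and $\tr M\lesssim1/\zeta$. Both $a^2/\zeta+\zeta b^2/4-ab$ and $3+Q-(p')^2$ are sums of squares, so
\[
\pE\,\E[g\,p(v\cdot z)]\le\pE\,v^\top Mv+\tfrac\zeta4\big(3+\E\psi(z)\big)\le\pE\,v^\top Mv+\zeta .
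\]
Altogether, $\pE[\E F-v^\top Mv]\lesssim\zeta$ for every $\pE$.

Now give each sample its own independent copy $z_i$ of $z$. By lemma \ref{lem:denoise}, the coefficients of $F$ as a polynomial in $v$ have second moments at most $(dR/\zeta)^{O(k)}$. Take $N=(dR/\zeta)^{Ck}$. By Chebyshev's inequality, with probability $0.9$ the $z_i$ obey the norm bound, and each empirical coefficient is within $\zeta(2dR)^{-2k}$ of its mean. Then the value of \eqref{eq:prog} is $O(\zeta)$.

\emph{Conclusion.} Let $M$ be the computed solution. By \eqref{eq:sound}, for all $|v|\le R$,
\[
\frac1N\sum_ig_if(v\cdot x_i)\le v^\top Mv+O(\zeta).
\]
By symmetrization and contraction, with probability $0.9$ the left side is within $O(R\sqrt{d/N})\le\zeta$ of its mean, uniformly over $|v|\le R$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABL} P. Awasthi, M. F. Balcan and P. M. Long. The power of localization for efficiently learning linear separators with noise. \emph{J. ACM}, 2017.
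\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{BK} K. Balasubramanian and S. Kasiviswanathan. A dimension-free bound on the Poincar\'e constant of isotropic log-concave measures. arXiv:2610.07728, 2026.
\bibitem{BKL} P. Bizeul, B. Klartag and J. Lehec. Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture. arXiv:2610.05474, 2026.
\bibitem{BS} M. Bun and T. Steinke. Weighted polynomial approximations: limits for learning and pseudorandomness. arXiv:1412.2457, 2014.
\bibitem{CSV} M. Charikar, J. Steinhardt and G. Valiant. Learning from untrusted data. \emph{STOC}, 2017.
\bibitem{Dan} A. Daniely. A PTAS for agnostically learning halfspaces. \emph{COLT}, 2015. arXiv:1410.7050.
\bibitem{DHPT} I. Diakonikolas, S. B. Hopkins, A. Pensia and S. Tiegel. SoS certifiability of subgaussian distributions and its algorithmic applications. \emph{STOC}, 2025.
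\bibitem{DKKTZ} I. Diakonikolas, D. M. Kane, V. Kontonis, C. Tzamos and N. Zarifis. Agnostic proper learning of halfspaces under Gaussian marginals. \emph{COLT}, 2021.
\bibitem{DKM} I. Diakonikolas, D. M. Kane and M. Ma. Robust learning of multi-index models under logconcave distributions via weak partial learners. arXiv:2610.41961, 2026.
\bibitem{DKN} I. Diakonikolas, D. M. Kane and J. Nelson. Bounded independence fools degree-2 threshold functions. \emph{FOCS}, 2010.
\bibitem{DKPZ} I. Diakonikolas, D. M. Kane, T. Pittas and N. Zarifis. The optimality of polynomial regression for agnostic learning under Gaussian marginals in the SQ model. \emph{COLT}, 2021.
\bibitem{DKR} I. Diakonikolas, D. M. Kane and L. Ren. Near-optimal cryptographic hardness of agnostically learning halfspaces and ReLU regression under Gaussian marginals. \emph{ICML}, 2023.
\bibitem{DKS} I. Diakonikolas, D. M. Kane and A. Stewart. Learning geometric concepts with nasty noise. \emph{STOC}, 2018.
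\bibitem{DKTZ} I. Diakonikolas, V. Kontonis, C. Tzamos and N. Zarifis. Non-convex SGD learns halfspaces with adversarial label noise. \emph{NeurIPS}, 2020.
\bibitem{KKMS} A. T. Kalai, A. R. Klivans, Y. Mansour and R. A. Servedio. Agnostically learning halfspaces. \emph{SIAM J. Comput.}, 2008.
\bibitem{LV} L. Lov\'asz and S. Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures \& Algorithms}, 2007.
\bibitem{LZ} T. J. Lyons and W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158, 1988.
\bibitem{MSS} T. Ma, J. Shi and D. Steurer. Polynomial-time tensor decompositions with sum-of-squares. \emph{FOCS}, 2016.
\bibitem{TV} S. Tikhonov and A. Vasilyan. Proper agnostic learning of functions of halfspaces under Gaussian marginals. arXiv:2605.27594, 2026.
\bibitem{Tropp} J. A. Tropp. An introduction to matrix concentration inequalities. \emph{Foundations and Trends in Machine Learning}, 2015.
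\bibitem{Zheng} Z. Zheng. Proper agnostic learning of affine halfspaces under log-concave marginals. arXiv:2611.04344, 2026.
\end{thebibliography}

\end{document}
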